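\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Complete Fermi Acceleration for a Pingpong in Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a ball which falls under constant gravity and rebounds elastically from a periodically moving platform. We give an explicit piecewise quadratic platform motion for which \emph{every} orbit escapes to infinite energy, with linearly growing velocity. We then prove that the motions for which almost every orbit escapes linearly are dense in the space of all $C^1$ periodic motions. Finally, any $C^1$ motion can be approximated by trigonometric polynomials which accelerate the ball with probability arbitrarily close to one, and do so robustly.
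\end{abstract}

\maketitle

\section{Introduction}

Fermi \cite{Fermi} suggested that cosmic rays owe their energy to repeated reflections from moving obstacles, and Ulam \cite{Ulam} asked whether a periodically moving wall produces this effect in one dimension. An orbit of such a pingpong model is \emph{escaping} if its energy tends to infinity, \emph{bounded} if its energy is bounded, and \emph{oscillatory} otherwise. The central problem is to determine the size of the escaping set (see \cite{Dol} for a survey).

For a ball between two walls, KAM theory shows that this set is empty when the motion is smooth enough \cite{LaLe,Pu83}. Zharnitsky \cite{Zhar} found escaping orbits for Ulam's piecewise linear wall, and Dong and Zhou \cite{DZ} showed that in resonant cases they form a null set. For walls with one velocity jump, de Simoi and Dolgopyat \cite{deSD} proved that the escaping set is null in the hyperbolic regime. In the elliptic regime it may have infinite measure, but generically there are stable periodic orbits at arbitrarily high energy. For most dispersing walls almost every orbit is oscillatory \cite{deSD2}.

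For a ball in a gravity field, Pustylnikov \cite{Pu77} constructed an escaping set of infinite measure around an orbit which is in resonance with the platform, and Mar\`o \cite{Ma13} showed that it coexists with bounded motions. Mar\`o \cite{Ma14} also built arbitrarily slow $C^1$ platforms with an unbounded orbit. Recently Du \cite{Du} proved that orbits with linearly growing momentum exist for twist maps with generic potentials in a low regularity topology. Our starting point is the work of Zhou \cite{Zhou} on piecewise smooth platform motions $f$ with $\ddot f>0$ or $\ddot f<-g$, where $g$ is the gravitational constant. There escaping orbits exist but form a null set. Acceleration of typical high energy orbits has been established in certain planar billiards \cite{KZ,ZhSlit}. However, to our knowledge, no periodic motion was known in either of the two one-dimensional models for which the escaping set has full measure.\\

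In this paper we show that the Fermi mechanism can be completely effective for the ball in gravity. We exhibit a piecewise smooth motion, with $\ddot f$ in the range $[-g,0]$ left out in \cite{Zhou}, which accelerates every ball. We also show that an arbitrary $C^1$ motion, for instance a sinusoid or a platform at rest, accelerates almost every ball after a suitable $C^1$-small change.

The mechanism is the following. The invariant measure has density equal to the relative velocity, so areas in the (time, velocity) plane shrink along an accelerating orbit, and a stable resonance acts as a sink. This is the phase stability of particle accelerators \cite{McM}. It underlies \cite{Pu77}, and its global effect on the bouncing ball was studied numerically in \cite{KLLC}. The difficulty is to show that the sink leaves nothing behind. We use arcs with $\ddot f=-g/2$, for which the resonant island is a square and the inflow through its boundary can be computed. To lead almost every orbit to that boundary we add fine random ripples to the motion. Here we borrow from the theory of random billiards \cite{ABS,CF} the idea that microstructure imitates noise, and we conclude with a category argument in the spirit of Oxtoby and Ulam \cite{OU}.

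\section{Main Results}

Let $\T=\R/\Z$. The height $f(t)$ of the platform is continuous, 1-periodic and piecewise $C^1$. We denote by $t_n$ the time of the $n$-th collision, by $v_n$ the velocity of the ball just after it, and by $w_n=v_n-\dot f(t_n)$ the relative velocity. The collision map $F:(t_n,w_n)\mapsto(t_{n+1},w_{n+1})$ acts on $X=\T\times(0,\infty)$ and preserves the measure $\mu=w\,dt\,dw$. An orbit \emph{escapes linearly} if $v_n=cn+\cO(1)$ as $n\to\infty$ for some $c>0$. Let $E(f)\subset X$ be the set of points which escape linearly.

Our first motion is a sawtooth with a slow rise and a fast fall. To be able to speak of all orbits, we count the two corners as part of the rise.

\begin{thm}[Escape of Every Orbit]\label{every}
Let $f$ be the 1-periodic extension of
\[
f(t)=\frac g2\cdot
\begin{cases}
0.96\,t-\frac12t^2, & 0\le t\le 0.92,\\
5.75\,(1-t), & 0.92\le t\le 1.
\end{cases}
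\]
Then every orbit is defined for all $n\ge0$ and satisfies $v_n=\frac g2\,n+\cO(1)$. In particular there are no bounded orbits and no oscillatory orbits.
\end{thm}

Rounding the corners costs an arbitrarily small proportion of the phase space, uniformly in the energy:

\begin{cor}\label{round}
For every $\epsilon>0$ there is $f\in C^\infty(\T)$ such that
\[
\mu(E(f)\cap\{w\le R\})\ge(1-\epsilon)\,\mu(\{w\le R\})\quad\text{for all }R\ge1.
\]
\end{cor}

A $C^1$ motion always has periodic orbits, which hit the platform at a zero of $\dot f$ after flights of large integer duration. So without corners ``almost every'' is the most one can ask for.

\begin{thm}[Escape of Almost Every Orbit]\label{dense}
The motions $f$ for which $\mu$-almost every orbit escapes linearly are dense in $C^1(\T)$.
\end{thm}

This behavior is even generic, once the motion is prescribed during an arbitrarily short part of the period:

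\begin{thm}[Genericity]\label{generic}
Fix $0<a<1/9$. In the space of all $f\in C^1(\T)$ with $f(t)=\frac g4(t-t^2)$ for $|t|\le a$, there is a dense $G_\delta$ set of motions for which $v_n=\frac g2\,n+\cO(1)$ on $\mu$-almost every orbit.
\end{thm}

\begin{rmk}
Density cannot hold in high regularity. If $\dot f$ is small in $C^5$, then all orbits are bounded by KAM theory (see \cite{Ma14}).
\end{rmk}

Up to a small probability, the phenomenon persists on open sets of smooth and analytic motions:

\begin{thm}[Robust Acceleration]\label{smooth}
Let $\nu\ll\mu$ be a probability measure on $X$ and let $\epsilon>0$. There is an open subset of $C^5(\T)$, dense in $C^1(\T)$, on which $\nu(E(f))>1-\epsilon$. In particular, the trigonometric polynomials with $\nu(E(f))>1-\epsilon$ are dense in $C^1(\T)$.
\end{thm}

\section{Preliminaries}

In this section we collect the equations of motion. Multiplying all heights by $2/g$, we assume from now on that $g=2$. The \emph{phase} of a time is its class in $\T$, and we use the same letter for both. We write $\equiv$ for equality modulo 1 and $\|x\|$ for the distance from $x$ to $\Z$.

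\subsection{The Collision Map}
Between collisions the ball follows a \emph{flight parabola} $t\mapsto H-(t-c)^2$. Two distinct flight parabolas have at most one common point. Put $s_n=t_{n+1}-t_n$ and $f[t,t']=\frac{f(t')-f(t)}{t'-t}$. The $n$-th flight starts with velocity $f[t_n,t_{n+1}]+s_n$ and ends with velocity $f[t_n,t_{n+1}]-s_n$. Hence
\begin{equation}\label{w}
w_n=s_n+f[t_n,t_{n+1}]-\dot f(t_n),\qquad
w_{n+1}=s_n-f[t_n,t_{n+1}]+\dot f(t_{n+1}),
\end{equation}
and the reflection law reads
\begin{equation}\label{law}
s_n-s_{n-1}+f[t_{n-1},t_n]+f[t_n,t_{n+1}]=2\dot f(t_n).
\end{equation}
In particular $w_n-s_n$ and $w_{n+1}-w_n$ are bounded in terms of $\sup|\dot f|$.

For fixed $c$, the parabola which meets the graph of $f$ at time $t$ has $H=f(t)+(t-c)^2$, and $|\partial H/\partial t|$ is the relative speed there. Thus $\mu$ corresponds to $2\,dc\,dH$ at both ends of a flight. By Sard's theorem, which holds for $C^1$ functions of one variable, almost no parabola is tangent to the graph. So $F$ is almost everywhere defined and invertible, and it preserves $\mu$.

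We regard $Fz$ as defined only when the flight ends transversally. At such points $Fz$ depends continuously on $(z,f)\in X\times C^1(\T)$.

\subsection{The Limit Map}
If $w_n$ exceeds a threshold depending only on $\sup|\dot f|$, then the flight parabola meets the graph exactly once after $t_n$, and does so transversally. By \eqref{w} and \eqref{law},
\begin{equation}\label{high}
\frac{\partial t_{n+1}}{\partial w_n}=1+\cO\Big(\frac1{w_n}\Big),\qquad
t_{n+1}\equiv\psi(t_n)-t_{n-1}+\cO\Big(\frac1{w_n}\Big),
\end{equation}
where $\psi(t)=2t+2\dot f(t)$. So pairs of consecutive phases approximately follow the \emph{limit map}
\[
T(x,y)=(y,\psi(y)-x).
\]
For $f\in C^1$ it is an area-preserving homeomorphism of $\T^2$.

\section{Escape of Every Orbit}\label{secsaw}

In this section we prove Theorem \ref{every}. Put
\[
\ell=0.92,\qquad b=0.96,\qquad u=5.75,\qquad p(y)=by-y^2/2.
\]
Then $2b=1+\ell$ and $0\le f\le0.46$. On $[0,\ell]$ we have $0.04\le p'<1$ and $p(y)\ge y/2$. We call the intervals $[k,k+\ell]$ \emph{rises} and the intervals $(k+\ell,k+1)$ \emph{falls}, where $k\in\Z$.

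During a flight over a rise or a fall, the gap between the ball and the platform is strictly concave. Hence every flight ends transversally, and every orbit is defined for all $n\ge0$. Successive collisions with one rise or one fall have equal relative velocities and are equally spaced, so there are finitely many of them.

To a flight we attach the number $W=2\sqrt H=\sqrt{(\text{velocity})^2+4\,(\text{height})}$. It is the speed at height zero, and also the distance between the two zeros of the flight parabola. A flight can end on a fall only if $W>u$.

\begin{lemma}\label{RR}
If two consecutive collisions are on rises, then so is the next one.
\end{lemma}

\begin{proof}
Let the two collisions be $t_i=k_i+y_i$, with $k_i\in\Z$ and $y_i\in[0,\ell]$ for $i=0,1$. Put $m=k_1-k_0$.

Suppose that $s_0<1$. Since $v_0>0$, the ball arrives at $t_1$ with velocity greater than $-2$, so $0<v_1<2+2b$. The next flight has $W^2<3.92^2+1.84<u^2$ and cannot end on a fall.

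Suppose that $s_0\ge1$, so that $m\ge1$. By \eqref{law}, the parabola leaving $t_1$ meets the graph at the time $t^*=k_1+m+1+y$, $y\in[0,\ell]$, if and only if
\begin{equation}\label{G}
G(y):=y-\ell+\Big(y_0+\frac{p(y_1)-p(y_0)}{s_0}\Big)+\frac{p(y)-p(y_1)}{m+1+y-y_1}=0.
\end{equation}
Since $0<p'<1\le s_0$, the expression in parentheses lies between $y_0$ and $y_1$. Hence $G(0)\le0\le G(\ell)$, and such a time $t^*$ exists.

Assume that the flight ends earlier, on a fall with right endpoint $k$. Then $k\le t^*$. By concavity, the flight parabola is negative and decreasing at $k$, so it is negative at $t^*$. This contradicts $f\ge0$.
\end{proof}

\begin{lemma}\label{someRR}
Every orbit has two consecutive collisions on rises.
\end{lemma}

\begin{proof}
Suppose not. Then two successive collisions with falls are separated by at most one collision with a rise, which increases $W$ by at most $2b$. Let $w,w'$ be their relative velocities. The ball leaves the first with velocity $w-u$ and reaches the second with velocity $-(u+w')$, so
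\[
u+w'\le\sqrt{(w-u)^2+1.84}+2b.
\]
If $w\ge u$, this gives $w'<w-8$. If $w<u$, it gives $w'<0.92/u+2b=2.08$. Hence from some moment on all collisions with falls have $w<2.08$.

Consider a later fall which is hit, ending at the integer $k$. Let the first collision with it occur at time $k-\alpha$, $0<\alpha<0.08$, with relative velocity $w$.

The incoming flight has
\[
W_-=\sqrt{(u+w)^2+4u\alpha}\in[u+w,\;u+w+2\alpha].
\]
Its parabola takes the value $-(w\alpha+\alpha^2)>-0.1728$ at $k$ and descends with speed greater than $u$. So its larger zero lies in $(k-0.031,k)$.

After one or more bounces on this fall, the ball has at time $k$ a height at most $w\alpha<0.1664$ and a velocity $V\in[w-u-2\alpha,\,w-u]$. In particular $V<-3.67$. Since $p(y)\ge y/2$, it hits the adjacent rise at a time $k+\beta$ with $0\le\beta<0.1664/4.17<0.04$. It leaves with velocity
\[
2(b-\beta)-(V-2\beta)=2b-V>b
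\]
from a height at most $b\beta$. So the smaller zero of the outgoing parabola lies in $[k,k+\beta]$, and the outgoing flight has
\[
W_+\in[2b+u-w,\;2b+u-w+2\alpha+2\beta].
\]
Adding the two estimates, we get
\begin{equation}\label{sum}
13.42=2u+2b\le W_-+W_+\le2u+2b+4\alpha+2\beta<13.82.
\end{equation}

By assumption the outgoing flight ends on a fall, and the same pattern repeats forever. Thus eventually both flights in \eqref{sum} have their smaller zero in $\Z+[0,0.04)$ and their larger zero in $\Z+(-0.031,0)$. Therefore $W_-+W_+\in\Z+(-0.142,0)$, which contradicts \eqref{sum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{every}]
By the two lemmas, eventually $t_n=k_n+y_n$ with $k_n\in\Z$ and $y_n\in[0,\ell]$. Put $m_n=k_{n+1}-k_n$. Since $p$ is quadratic, \eqref{w} gives
\begin{equation}\label{gain}
w_{n+1}-w_n=\big(\dot f(t_n)+\dot f(t_{n+1})\big)\frac{m_n}{s_n}.
\end{equation}
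This vanishes if $m_n=0$ and is at least $0.04$ otherwise. The second case occurs infinitely often, so $w_n\to\infty$. At high energy a flight parabola returns to the graph only once, so the root of \eqref{G} is the next collision and $m_{n+1}=m_n+1$. Hence $v_n=n+\cO(1)$.
\end{proof}

\section{Accelerating Cycles}

In this section we show that a sink like the one in Section \ref{secsaw} can be inserted into any $C^1$ motion, and we locate an entrance to it.

Let $q$ be odd, let $x_j\in\T$ for $j\in\Z/q\Z$, and let $a>0$. Put
\[
I_j=[x_j-a,x_j+a],\qquad P=\bigcup_jI_j,\qquad f_j=f(x_j),\qquad b_j=\dot f(x_j).
\]
We say that the arcs $I_j$ form an \emph{accelerating cycle} for $f\in C^1(\T)$ if the following conditions hold.
\begin{enumerate}[label=(C\arabic*)]
\item $x_{j+1}-2x_j+x_{j-1}\equiv2b_j$ for all $j$, and the integer $D=2\sum_jb_j$ is positive.
\item $\ddot f=-1$ on $P$, and the lifts of the arcs to $\R$ are more than $7a$ apart from each other.
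\item $\|x_i+x_k-x_{j-1}-x_{j+1}\|>2a$ unless $\{i,k\}=\{j-1,j+1\}$.
\item Equation \eqref{law} has no increasing solution $(t_n)_{n\ge0}$ with all phases in $P$ and $s_n$ bounded.
\end{enumerate}
These conditions involve only $f|_P$. We call a phase, or a collision, \emph{protected} if it lies in $P$ and \emph{free} otherwise. By (C1) and (C2),
\begin{equation}\label{flat}
\psi\equiv x_{j-1}+x_{j+1}\quad\text{on }I_j.
\end{equation}

The arc of Theorem \ref{generic} is an accelerating cycle with $q=D=1$. Conditions (C1)--(C3) are immediate. Condition (C4) follows from \eqref{gain}, because a solution of \eqref{law} has equal steps as long as it stays in one lift of the arc.

\begin{lemma}\label{cycles}
The motions which have an accelerating cycle are dense in $C^1(\T)$.
\end{lemma}

\begin{proof}
Let $f\in C^1(\T)$ and $\epsilon>0$. We choose in turn the phases, the heights and $a$.

The map $T'(x,y)=(y,\psi(y)+\epsilon-x)$ preserves area, and $2\dot f(y)+\epsilon$ has positive mean. By the ergodic theorem, $T'$ has orbit segments along which the sum of this function is arbitrarily large.

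The map $T$ has a fixed point $(x,x)$, where $\dot f(x)=0$. Since $\T^2$ is compact and connected and recurrent points are dense, any two points are joined by an $\epsilon$-chain of $T$ of uniformly bounded length. Join the fixed point to the start of a long segment as above, and join the end of the segment back to the fixed point. Repeating the fixed point if necessary, we get a loop of odd length $q\ge3$. Its second coordinates $x_j$ satisfy (C1) with some numbers $b_j=\dot f(x_j)+\cO(\epsilon)$.

Move the $x_j$ slightly, adjusting the $b_j$, so that $1,x_0,\dots,x_{q-1}$ are rationally independent. Then the $b_j$ are irrational, and (C3) and the separation in (C2) hold for small $a$.

Next consider times $\tau_-\le\tau\le\tau_+$ with $\tau_-<\tau_+$ and with phases $x_i,x_j,x_k$. Interpret $f[\tau,\tau]$ as $b_j$. For this triple, \eqref{law} is an affine equation in the heights $f_0,\dots,f_{q-1}$. It does not hold identically:
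\begin{itemize}
\item if $k\notin\{i,j\}$, the coefficient of $f_k$ is nonzero, and similarly for $f_i$ if $i\notin\{j,k\}$;
\item if $i=k\ne j$, the coefficient of $f_i$ is $\frac1{\tau_+-\tau}-\frac1{\tau-\tau_-}$, which is nonzero as $2(x_i-x_j)\not\equiv0$;
\item if $i=j=k$, the equation would make $b_j$ rational.
\end{itemize}
So we can choose $f_j$ arbitrarily close to $f(x_j)$ so that all these countably many equations fail. For every small $a$ there is then a motion, $\cO(\epsilon)$-close to $f$ in $C^1$, which equals $f_j+b_j(t-x_j)-\frac12(t-x_j)^2$ on each $I_j$.

It remains to check (C4). Fix a large $S_1$. For small $a$, a protected triple solving \eqref{law} with $s_{n-1},s_n>S_1$ and $t_n\in I_j$ has its other two phases in $I_{j-1}$ and $I_{j+1}$, one in each, by \eqref{flat}. It also satisfies $|s_n-s_{n-1}-2b_j|<D/(2q)$.

If instead one of the two steps is at most $S_1$, then both are bounded. For small $a$ such a triple lies in a single lift of an arc, since otherwise the limit $a\to0$ would solve one of the excluded equations.

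An infinite solution cannot stay in one lift, because its steps there are equal. So it contains a triple of the first kind, and then all later triples are of the first kind. It therefore runs around the cycle in a fixed direction, and $s_{n+q}\ge s_n+D/2$ for all large $n$.
\end{proof}

Fix an accelerating cycle. A flight is \emph{cyclic} if it goes from some $I_j$ to $I_{j\pm1}$. We denote its duration by $s$, and the displacements of its two ends from the centers of these arcs by $\xi_0,\xi_1$. We define the \emph{trap}
\[
\cT=\{z\in X:\text{the flight of $z$ is cyclic},\ s>S,\ |\xi_0|,|\xi_1|<a-C/s\}.
\]
The constants $C$ and $S$ will depend only on $f|_P$ and on an upper bound for $|\dot f|$. For large $S$ the set $\cT$ is open, and it is the same for all motions with these data.

\begin{lemma}[Trap]\label{trap}
There are $C$, $S$ and $N_0$ such that the following hold.
\begin{enumerate}[label=(\alph*)]
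\item The orbit of any $z\in\cT$ has only protected collisions, and $F^{4q}z\in\cT$. Moreover $v_n=Dn/q+\cO(1)$, and $t_n$ is within $\cO(n^{-1/2})$ of the center of its arc.
\item If $N_0$ consecutive collisions of sufficiently high energy are protected, then one of them belongs to $\cT$.
\item There are an index $j$, an endpoint $e$ of $I_j$ and $\gamma>0$ with the following property. Suppose that a flight of duration $s$ starts at a free phase within $\gamma/s$ of $e$ and ends within $a-\delta$ of $x_{j+1}$, where $\delta>0$. If $s$ is large in terms of $\delta$, then the next $N_0$ collisions are protected.
\end{enumerate}
\end{lemma}

\begin{proof}
Conditions (C1)--(C4) are invariant under shifting and reversing the indices. So we may write $t_n\equiv x_n+\xi_n$ along a run of cyclic flights. Let $s=s_0$ be large and let $n$ be bounded. If $t_n\in I_n$ and $|\xi_{n-1}|\le a+\cO(1/s)$, then \eqref{law} and \eqref{flat} give
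\begin{align*}
\xi_{n+1}+\xi_{n-1}&=-\frac{f(t_{n+1})-f(t_{n-1})}{s}+\cO(s^{-2})\\
&=\frac{f_{n-1}-f_{n+1}+(b_{n-1}+b_{n+1})\xi_{n-1}}{s}+\cO(s^{-2}).
\end{align*}
In the second line we used $\xi_{n+1}=-\xi_{n-1}+\cO(1/s)$, which cancels the quadratic terms. Hence, as long as the collisions stay protected,
\begin{equation}\label{Gamma}
(-1)^k\xi_{2k}=\xi_0+\frac{\Gamma_k(\xi_0)}s+\cO(s^{-2}),
\end{equation}
where
\[
\Gamma_k(\xi)=\sum_{i=0}^{k-1}\Big((-1)^i(f_{2i+2}-f_{2i})-(b_{2i}+b_{2i+2})\,\xi\Big).
\]
The odd-indexed collisions obey the same formula with shifted indices. Since $q$ is odd, the heights cancel over $2q$ consecutive terms, and $\Gamma_{k+2q}(\xi)=\Gamma_k(\xi)-2D\xi$. Therefore
\begin{equation}\label{damp}
\xi_{4q+i}=\Big(1-\frac{2D}s\Big)\xi_i+\cO(s^{-2}),\qquad i=0,1.
\end{equation}
Summing \eqref{law} gives $s_{4q}-s_0=4D+\cO(1/s)$. Comparing fractional parts, we obtain the exact relation
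\begin{equation}\label{exact}
s_{4q}-(\xi_{4q+1}-\xi_{4q})=s_0-(\xi_1-\xi_0)+4D.
\end{equation}

(a) Choose $C$ larger than all $|\Gamma_k(\xi)|$ with $k\le2q$ and $|\xi|\le a$, for all labelings, and then choose $S$ large. For $z\in\cT$, induction with \eqref{Gamma} shows that $t_0,\dots,t_{4q+1}$ are protected. By \eqref{damp} and \eqref{exact}, $F^{4q}z\in\cT$ and $s_{4qk}=4Dk+\cO(1)$. The factor in \eqref{damp} at the $k$-th return is thus $1-\frac1{2k}+\cO(k^{-2})$, which gives $\xi_n=\cO(n^{-1/2})$.

(b) By \eqref{high}, \eqref{flat} and (C3), the collisions run around the cycle in a fixed direction. Choose $r$ with $2Dra>C+1$ and put $N_0=4qr+2$. Then $r$ applications of \eqref{damp} lead into $\cT$.

(c) Since $\Gamma_k(a)\to-\infty$, there is a last index $k_0$ at which $\Gamma_k(a)$ is maximal. For some $\gamma>0$ we have $\Gamma_k(a)\le\Gamma_{k_0}(a)-2\gamma$ for all $k>k_0$. Put $j=2k_0$ and $e=x_j+(-1)^{k_0}a$, and give the start of the flight the number $j$. The computation leading to \eqref{Gamma} shows inductively that, for bounded $k>k_0$,
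\[
a-\cO(1/s)\le(-1)^k\xi_{2k}\le a-\gamma/s+\cO(s^{-2}),\qquad
|\xi_{2k+1}|\le a-\delta+\cO(1/s).
\]
So these collisions are protected when $s$ is large.
\end{proof}

\section{Escape of Almost Every Orbit}

In this section we prove Theorem \ref{dense} and Theorem \ref{generic}. Fix a motion with an accelerating cycle, and let $\cX$ be the closed affine subspace of $C^1(\T)$ consisting of the motions which agree with it on $P$.

For $f\in\cX$, the \emph{basin} $\cB(f)$ is the set of points whose collisions are eventually all protected and whose velocity tends to infinity. By Lemma \ref{trap},
\[
\cB(f)=\bigcup_{n\ge0}F^{-n}\cT\subset E(f).
\]
We always take $\cT$ adapted to the bound $\sup|\dot f|+1$, so that it also serves the nearby motions in $\cX$.

\subsection{The Random Model}\label{secrandom}
Consider a ball without gravity which falls with speed $w$ onto a platform moving with velocities $\theta$ and $-\theta$ alternately, for one unit of time each. Let the phase of this triangular wave be uniformly distributed. The ball hits a rising face, or a falling face, or a falling face and then a rising one. Its final speed in the three cases is
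\begin{equation}\label{kernel}
w^*=\begin{cases}
w+2\theta&\text{with probability }\min\{2w,\,w+\theta\}/(2w),\\
w-2\theta&\text{with probability }\min\{2w-4\theta,\,w-\theta\}_+/(2w),\\
4\theta-w&\text{with probability }(\theta-|w-2\theta|)_+/(2w).
\end{cases}
\end{equation}
Indeed, the beam arriving in one period has vertical width $2w$. If $w\le\theta$, all of it hits the rising face. If $w>\theta$, the two faces receive the widths $w+\theta$ and $w-\theta$. Of the second part, the next rising face intercepts everything if $w\le2\theta$, the width $3\theta-w$ if $2\theta<w<3\theta$, and nothing if $w\ge3\theta$. The width of the transition $w\to w^*$ equals that of $w^*\to w$, so the measure $w\,dw$ is invariant.

Fix $0<\eta<a/2$. Let $K$ be the Markov kernel on $X$ which fixes $(t,w)$ if $t$ is protected, and sends it to $(t,w^*)$, with $\theta$ uniform on $[0,\eta]$, if $t$ is free. By \eqref{kernel} it has the following properties.
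\begin{enumerate}[label=(K\arabic*)]
\item $K$ preserves $\mu$, and $|w^*-w|\le2\eta$.
\item At a free phase, $w^*$ has a density, which is positive on $(w,w+2\eta)$.
\item At a free phase with $w\ge3\eta$, the density of $w^*-w$ on $[-2\eta,2\eta]$ lies between $1/(6\eta)$ and $1/(3\eta)$.
\end{enumerate}
For $f\in\cX$, the \emph{random model} is the Markov chain in which $z_{n+1}$ has the law $K(Fz_n,\cdot)$. It preserves $\mu$.

\subsection{Intermediary Lemmas}
We state four lemmas, whose proofs are given in Section \ref{secproofs}. The first two concern the random model, for any $f\in\cX$.

\begin{lemma}[Capture Rate]\label{rate}
There are $N$ and $c>0$ such that, from any $z_0=(t_0,w_0)$ with $w_0$ large, the chain enters $\cT$ within $N$ steps with probability at least $c/w_0$.
\end{lemma}

\begin{lemma}[Almost Sure Capture]\label{capture}
For $\mu$-almost every $z_0$, the chain enters $\cT$ almost surely.
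\end{lemma}

A periodic platform cannot supply independent noise twice at the same phase. This matters because the protected arcs focus the trajectories. The next lemma rules out exact returns.

\begin{lemma}[Distinct Phases]\label{distinct}
For a dense set of $f\in\cX$, the following holds for every $\eta$ and every absolutely continuous law of $z_0$. Almost surely, the free collisions of the chain have pairwise distinct phases.
\end{lemma}

\begin{lemma}[Deterministic Approximation]\label{ripple}
Let $f$ be as in Lemma \ref{distinct}, and let $\nu\ll\mu$ be a probability measure. There are motions $f^{(k)}\in\cX$ with $\|f^{(k)}-f\|_{C^1}\le2\eta$ and $\nu(\cB(f^{(k)}))\to1$.
\end{lemma}

\subsection{Density and Genericity}

\begin{prop}\label{baire}
For a dense $G_\delta$ set of $f\in\cX$, the basin $\cB(f)$ has full measure.
\end{prop}

\begin{proof}
The trap is open, and finite transversal orbits depend continuously on $f$. So a point of $\cB(f)$ lies in the basin of every sufficiently close motion in $\cX$. By Fatou's lemma, $f\mapsto\nu(\cB(f))$ is lower semicontinuous for every probability measure $\nu$.

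Take $\nu$ equivalent to $\mu$. The sets $\{f\in\cX:\nu(\cB(f))>1-1/n\}$ are open. They are dense by Lemma \ref{distinct} and Lemma \ref{ripple}, since $\eta$ is arbitrarily small. Baire's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense} and Theorem \ref{generic}]
Theorem \ref{dense} follows from Lemma \ref{cycles} and Proposition \ref{baire}. Theorem \ref{generic} is Proposition \ref{baire} for the cycle with $q=D=1$, with the rate given by Lemma \ref{trap}(a).
\end{proof}

\subsection{Proof of Intermediary Lemmas}\label{secproofs}

\begin{proof}[Proof of Lemma \ref{rate}]
We only consider boundedly many steps, and $o(1)$ refers to $w_0\to\infty$. Constants may depend on $f$ and $\eta$. Let $\omega_n$ be the change of velocity made by $K$ at the $n$-th collision. As in \eqref{high},
\begin{equation}\label{noisy}
t_{n+1}\equiv\psi(t_n)-t_{n-1}+\omega_n+o(1).
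\end{equation}
Here $\omega_n=0$ if $t_n$ is protected. Otherwise its conditional law given the past satisfies (K3).

Call $i<n$ an \emph{odd pair} if the collisions $i$ and $n$ are free, those between them are protected, and $n-i$ is odd. An odd pair randomizes two consecutive phases.

\smallskip
\emph{Step 1. With probability at least some $c_1>0$, within a bounded number of steps the chain enters $\cT$ or produces an odd pair.}

By Lemma \ref{trap}(b), within $N_0$ steps the chain enters $\cT$ or makes a free collision. In the second case, give that collision the number $0$ and condition on the history before $\omega_0$ is drawn.

Fix an integer $r>2a/\eta$ and an odd $M>rN_0$. Call a path \emph{bad} if, up to step $M$, it does not enter $\cT$ and all its odd-numbered collisions are protected. A path which is not bad has the required property. By Lemma \ref{trap}(b), a bad path has at least $r$ free collisions before step $M$, all even-numbered.

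Let $\Omega_\pm$ be the event that $\pm(-1)^i\omega_{2i}\ge\eta$ at every free collision with number $2i<M$. Each has probability at least $6^{-M}$. It suffices to show that they cannot both contain a bad path.

Suppose they do, and let $\Delta_n=t_n^+-t_n^-$ be the difference of the phases of the two paths, so that $\Delta_{-1}=\Delta_0=0$. Assume inductively that $|\Delta_{2k-1}|\le2a$ and $\Delta_{2k}=o(1)$. By \eqref{noisy} and the uniform continuity of $\psi$, we can represent $\Delta_{2k+1}$ by the real number
\[
\Delta_{2k+1}=-\Delta_{2k-1}+\omega_{2k}^+-\omega_{2k}^-+o(1).
\]
Its modulus is less than $7a$. Both phases $t^\pm_{2k+1}$ are protected, so by (C2) they lie in the same arc and $|\Delta_{2k+1}|\le2a$. Then \eqref{flat} gives $\Delta_{2k+2}=-\Delta_{2k}+o(1)$, which continues the induction. Summing, we obtain
\[
2a\ge|\Delta_M|\ge\sum_{2i<M}(-1)^i(\omega^+_{2i}-\omega^-_{2i})-o(1)\ge r\eta-o(1),
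\]
a contradiction.

\smallskip
\emph{Step 2. The limit map can be steered from almost everywhere.}

With $j$ and $e$ from Lemma \ref{trap}(c), let
\[
U=\{(x,y)\in\T^2:\ y\in x_{j-1}+(a,a+\eta/2),\ \|\psi(y)-x-e\|<\eta\}.
\]
This is a nonempty open subset of $\{y\notin P\}$. For $|\omega|<2\eta$, consider the area-preserving bijection
\[
T_\omega(x,y)=(y,\ \psi(y)-x+\omega\mathbf 1_{y\notin P}).
\]
Let $\cG$ be the set of points which some finite composition of these maps brings into $U$, with the second coordinate never in $\partial P$. It is open and contains $U$.

Up to null sets $T_\omega^{-1}\cG\subset\cG$, and so $T_\omega^{-1}\cG=\cG$. Now $T_0^{-1}T_\omega$ translates $x$ by $-\omega$ on $\{y\notin P\}$, and $T_\omega T_0^{-1}$ translates $y$ by $\omega$ on $\{x\notin P\}$. Hence, almost everywhere, $\mathbf 1_{\cG}$ depends only on $y$ in the first set and only on $x$ in the second. So it is almost everywhere constant on their union, and the constant is 1 because $U\subset\cG$. Therefore
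\[
Z=\big(\overline{\T\setminus P}\times\T\big)\setminus\cG
\]
is a compact null set.

\smallskip
\emph{Step 3. With probability bounded below, within a bounded number of steps the chain enters $\cT$ or a pair of consecutive phases lies in $U$.}

Let $i<n$ be an odd pair. By \eqref{noisy} and \eqref{flat}, $t_n\equiv\pm\omega_i+d+o(1)$. Given the history before $\omega_i$, the number $d$ takes boundedly many values, according to the arcs visited. Also $t_{n+1}\equiv\omega_n+d'+o(1)$, where $d'$ is determined before $\omega_n$ is drawn. By (K3), the probability that $i<n$ is an odd pair and $(t_n,t_{n+1})$ lies in a given square is at most a constant times its area, plus $o(1)$.

Cover $Z$ by finitely many open squares of sufficiently small total area. The rest of $\overline{\T\setminus P}\times\T$ is a compact set $\cG_0\subset\cG$. By Step 1, with probability at least $c_1/2$, in boundedly many steps the chain enters $\cT$ or has $(t_n,t_{n+1})\in\cG_0$.

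Each point of $\cG_0$ has a sequence of controls leading to $U$. Since that path avoids $\partial P$, the chain also reaches $U$ if it starts nearby, $w_0$ is large, and the $\omega$'s at free collisions are close to the controls. The claim follows from (K3) and the compactness of $\cG_0$.

\smallskip
\emph{Step 4. From $U$ the chain is captured with probability at least a constant times $1/w_0$.}

Let $(t_{n-2},t_{n-1})\in U$. By \eqref{high} and \eqref{noisy}, as $\omega_{n-1}$ runs over $[-2\eta,2\eta]$, the phase $t_n$ sweeps out $[e-\eta/2,e+\eta/2]$ with derivative $1+o(1)$. So with probability at least a constant times $1/w_0$, it is free and within $\gamma/(2w_0)$ of $e$. In that case
\[
t_{n+1}-x_{j+1}\equiv x_{j-1}-t_{n-1}+\omega_n+o(1).
\]
With conditional probability at least $1/12$ we have $\omega_n\in[3\eta/2,2\eta]$, and then $\|t_{n+1}-x_{j+1}\|\le a-\eta/2$. By Lemma \ref{trap}(c) and (b), the chain enters $\cT$ within $N_0$ further steps.
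\end{proof}

\begin{proof}[Proof of Lemma \ref{capture}]
Let $h(z)$ be the probability that the chain started at $z$ never visits $\cT$. Since points of $\cT$ return to $\cT$, we have $h(z)=\mathbb E_z h(z_1)$.

The velocity changes by a bounded amount at each step. So it stays in $[w_0/2,2w_0]$ for a number of steps proportional to $w_0$. Applying Lemma \ref{rate} to successive blocks of $N$ steps, we find $0<\lambda<1$ and $R$ such that $h\le\lambda$ on $\{w>R\}$.

The function $\hat h=(h-\lambda)_+$ is bounded and supported in $\{w\le R\}$, which has finite measure. By Jensen's inequality $\hat h(z)\le\mathbb E_z\hat h(z_1)$, and the invariance of $\mu$ forces equality almost everywhere. Using the invariance again,
\[
\int\mathbb E_z\big(\hat h(z_1)-\hat h(z)\big)^2\,d\mu(z)=0.
\]
Thus $\hat h$ is constant along almost every path.

By (K2), it follows that for almost every $(t,w)$ with $t$ free, $\hat h(t,\cdot)$ is almost everywhere constant on $(w,w+2\eta)$. So it is almost everywhere constant on $(0,\infty)$, and hence zero. Almost every path starting in $\{\hat h>0\}$ therefore has only protected collisions, all with $w\le R$. By (C4) there is no such path. Hence $h\le\lambda$ almost everywhere.

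For almost every $z_0$, the conditional probability of never visiting $\cT$, given $z_0,\dots,z_n$, is therefore at most $\lambda$ for all $n$. By L\'evy's zero-one law, this event has probability zero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{distinct}]
It suffices to obtain the following property for a dense set of $f\in\cX$:
\begin{itemize}
\item[$(*)$] for almost every free $t$, the time of the next free collision of the $F$-orbit of $(t,w)$ takes each value only on a null set of $w$.
\end{itemize}
Indeed, every phase of the chain has an absolutely continuous law. At a free collision the outgoing velocity has a conditional density, by (K2). So by $(*)$ the next free phase almost surely differs from all earlier ones.

A \emph{word} is a finite, possibly empty, sequence of lifts of protected arcs. Reflecting successively in these arcs, and ignoring the rest of the graph, defines an injective, partially defined map $\Phi$ on flight parabolas. It does not depend on $f\in\cX$.

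Let $A$ be a point of the (time, height) plane. Call $B$ a \emph{focus} of $A$ if, for some word, $\Phi(L)$ passes through $B$ for a set of positive measure of parabolas $L$ through $A$. For one word, the sets belonging to two different foci share at most one parabola. Hence $A$ has at most countably many foci.

Given $f\in\cX$, let $\tilde f=f+\sum_i\lambda_i\chi_i$. Here the $\chi_i$ are smooth bumps supported off $P$, such that for any free phases $t\ne t'$ some $\chi_i$ vanishes at $t$ but not at $t'$. The $\lambda_i$ are independent and uniform on intervals so short that the sum is as small as we wish in $C^1$.

Fix a free $t$ and condition on those $\lambda_i$ with $\chi_i(t)\ne0$. This fixes $A=(t,\tilde f(t))$. Almost surely, no focus of $A$ with a free phase different from that of $t$ lies on the graph of $\tilde f$.

It remains to consider landings at $B=A+(k,0)$ with $k\in\Z$. Suppose the ball leaves $A$ along $L$ and lands at $B$ along $\Phi(L)$. The parabola $L+(k,0)$ crosses the graph upwards at $B$, so
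\[
\Phi(L)\ne L+(k,0),\qquad A+(k,0)\in\Phi(L)\cap\big(L+(k,0)\big).
\]
For a given word, $k$ and $L$, at most one point $A\in L$ has these two properties. By Fubini's theorem, for almost every $A$ they hold only for a null set of $L$ through $A$. Since $\tilde f(t)$ has a density for each free $t$, this applies almost surely to $A=(t,\tilde f(t))$ for almost every free $t$. Another application of Fubini's theorem shows that $\tilde f$ almost surely satisfies $(*)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ripple}]
Divide $\T\setminus P$ into finitely many intervals $J$, called cells, of length at most $1/k$. Let $0\le\chi_J\le1$ be smooth, supported inside $J$, and equal to 1 on a subinterval $J'$ of length $(1-1/k)|J|$. Let $\Lambda_k$ be smooth and 1-periodic, with $|\Lambda_k'|\le1$, and equal to $\|t\|$ outside the $1/k$-neighborhood of $\frac12\Z$. Put
\[
f^{(k)}(t)=f(t)+\sum_J\chi_J(t)\,\theta_J\,\rho_k\,\Lambda_k\Big(\frac t{\rho_k}+\varphi_J\Big),
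\]
where the $\theta_J\in[0,\eta]$ and $\varphi_J\in[0,1]$ are independent and uniform.

Choose $\rho_k$ so small that $\|f^{(k)}-f\|_{C^1}\le2\eta$ and $k^2\rho_k\le\min|J|$. Let $Z_k$ be the set of free phases within $2k\rho_k$ of the complement of $\bigcup J'$. Its length is $\cO(1/k)$.

Choose the initial point with law $\nu$, independently of the ripples. We group the collisions with $f^{(k)}$ into \emph{encounters}, one for each passage through the $\cO(\rho_k)$-neighborhood of the graph of $f$. We record the $n$-th encounter by the point $z_n^{(k)}\in X$ at which its outgoing parabola crosses the graph of $f$ upwards.

We claim that, for each $n$, the law of $(z_0^{(k)},\dots,z_n^{(k)})$ converges weakly to that of the random model with an absolutely continuous initial law. We also claim that, with probability tending to 1, each of these encounters has at most two collisions and involves at most one cell. We argue by induction, using three observations.

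First, for every value of the random parameters, the collision map of $f^{(k)}$ preserves $\mu$ and changes $w$ by a bounded amount. Since $\nu\ll\mu$, the probability that one of the first $2n+2$ collisions has its phase in $Z_k$ tends to zero.

Second, almost surely each flight of the chain is transversal at both ends, stays above the graph of $f$ in between, and does not end over $\partial P$. So, with probability tending to 1, the true flight from $z^{(k)}_{n-1}$ is not obstructed by the ripples and arrives at $Fz^{(k)}_{n-1}$ up to a time $\cO(\rho_k)$. We may therefore generate the encounters by revealing $(\theta_J,\varphi_J)$ only when a flight arrives in $J$. If the arrival is protected, the collision is the same as for $f$. If it is free, then by Lemma \ref{distinct} and the induction hypothesis its cell is new with probability tending to 1.

Third, consider an arrival at $(t,w)$ in a new cell $J$, with $[t-k\rho_k,t+k\rho_k]\subset J'$. Given the past, $\theta_J$ and $t/\rho_k+\varphi_J$ (mod 1) are independent and uniform. Subtract $f$ from all heights, and magnify time and height by $1/\rho_k$. Since $\dot f$ is uniformly continuous, the flights converge in $C^1$ on compact sets to straight lines, the incoming one with slope $-w$. The platform becomes the triangular wave with slopes $\pm\theta_J$, except near its corners. Almost every limiting trajectory misses the corners. Hence the conditional law of $z_n^{(k)}$ approaches $K((t,w),\cdot)$.

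These observations give the induction step. At the start, a ball with a free phase leaves a face of a ripple with relative velocity $w_0$. After at most one more collision it has, in the limit, the speed $w_0+\theta$, $w_0-\theta$ or $3\theta-w_0$ relative to $f$. So the limiting law of $z_0^{(k)}$ is absolutely continuous, and the claim is proved.

The set $\cT$ is open, and $z_n^{(k)}\in\cT$ means that the true orbit has entered $\cT$. By the claim and Lemma \ref{capture}, the expectation of $\nu(\cB(f^{(k)}))$ tends to 1. For each $k$, we fix values of the parameters for which this measure is at least its expectation.
\end{proof}

\section{Escaping Orbits of Smooth Motions}

In this section we prove Corollary \ref{round} and Theorem \ref{smooth}.

\begin{proof}[Proof of Corollary \ref{round}]
Make the sawtooth smooth by changing it only on intervals of length $\rho$ at the two ends of each fall, keeping $|\dot f|$ bounded independently of $\rho$. By \eqref{G}, two consecutive collisions on rises still lead to linear escape, above an energy threshold independent of $\rho$.

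The set $B=X\setminus E(f)$ is invariant up to a null set. If $z\in B$ has high energy, then one of $t_1,t_2$ is on a fall. Unless one of them lies in a modified interval,
\[
v_2-v_0=2\dot f(t_1)+2\dot f(t_2)+\cO(1/w_0)<-9.
\]
For $\phi=(R-v)_+$ and $R\ge1$, the invariance of $\mu$ now gives
\[
0=\int_B(\phi\circ F^2-\phi)\,d\mu\ge9\,\mu(B\cap\{w\le R\})-\cO(\rho R^2+R).
\]
The error accounts for the modified intervals, the low energies and the strip $|w-R|=\cO(1)$. Since $\mu(\{w\le R\})=R^2/2$, the corollary follows for $R\ge R_1(\epsilon)$ and small $\rho$.

Almost every orbit of the sawtooth avoids the corners. By Theorem \ref{every}, it reaches two consecutive rises above the threshold, and this finite piece of orbit is unchanged for small $\rho$. So $\mu(B\cap\{w\le R_1\})\to0$ as $\rho\to0$, which settles the range $1\le R\le R_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
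Smooth motions are dense in each space $\cX$. By Lemma \ref{cycles}, Proposition \ref{baire} and lower semicontinuity, any $C^1$ motion can be approximated by a $C^\infty$ motion $f_*$ with an accelerating cycle and $\nu(\cB(f_*))>1-\epsilon$. It suffices to find nonempty $C^5$-open sets, arbitrarily close to $f_*$, on which $\nu(E(f))>1-\epsilon$. We treat one direction around the cycle; the other is identical.

\smallskip
\emph{Coordinates.} For $f_*$, the map $T^q$ is a quarter turn near $(x_0,x_1)$. For $f$ close to $f_*$ in $C^5$, it has a nearby fixed point $(x_0(f),x_1(f))$. Describe a flight by
\[
(t_0,t_1)=(x_0(f)+\xi_0,\ x_1(f)+m+\xi_1),\qquad m\in\mathbb N,
\]
and let $\Psi_f$ be $T^q$ in the coordinate $\xi=(\xi_0,\xi_1)$. By \eqref{law}, on a fixed small disc $F^q$ has the form
\[
m\mapsto m+D,\qquad \xi\mapsto\Psi_f(\xi)+m^{-1}V_f(\xi)+\cO(m^{-2}).
\]
Here $V_f\in C^2$ depends continuously on $f$, and the error is uniform in $f$. The substitution $\zeta=\xi-m^{-1}(\mathrm{id}-d_0\Psi_f)^{-1}V_f(0)$ removes the constant term of order $1/m$. Then $F^{4q}$ becomes
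\[
m\mapsto m+4D,\qquad\zeta\mapsto\zeta'=\Psi_f^4(\zeta)+m^{-1}Y_f(\zeta)+\cO(m^{-2}),\qquad Y_f(0)=0.
\]
By \eqref{damp}, $\Psi_f^4\to\mathrm{id}$ and $Y_f\to-2D\,\mathrm{id}$ in $C^1$ as $f\to f_*$.

\smallskip
\emph{A uniform trap.} Fix a small $\delta>0$. Call $f$ \emph{good} if there is a function $Q$ on the disc with $Q(0)=0$, $\nabla Q(0)=0$ and
\[
\big\|Q-|\zeta|^2\big\|_{C^2}<\delta,\qquad|Q(\Psi_f^4(\zeta))-Q(\zeta)|\le|\zeta|^5.
\]
For all good $f$ in a fixed neighborhood of $f_*$, we have $\nabla Q(\Psi_f^4\zeta)\cdot Y_f(\zeta)\le-3DQ(\zeta)$, and hence
\[
Q(\zeta')\le\Big(1-\frac{3D}m\Big)Q(\zeta)+\cO\big(|\zeta|^5+|\zeta|m^{-2}+m^{-4}\big).
\]
If $Q(\zeta)<m^{-0.7}$ and $m$ is large, this gives
\[
Q(\zeta')<m^{-0.7}-3Dm^{-1.7}+\cO(m^{-1.75})<(m+4D)^{-0.7}.
\]
So there is $m_0$, independent of the good motion $f$, such that every flight with $m>m_0$ and $|\xi|^2<m^{-0.8}$ escapes linearly.

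By Lemma \ref{trap}(a), each orbit in $\cB(f_*)$ has $|\xi|^2=\cO(1/m)$, so it satisfies these strict inequalities at some finite time. The same then holds for the orbit of the same point under any sufficiently close motion. By Fatou's lemma, $\nu(E(f))>1-\epsilon$ for all good $f$ close enough to $f_*$.

\smallskip
\emph{Open sets of good motions.} Let $\chi$ be smooth, equal to $\frac12(t-x_0)^2$ on $I_0$ and to zero on the other arcs. For $f_*+\kappa\chi$ with small $\kappa\ne0$, the map $\Psi$ is linear with trace $\pm2\kappa$. It preserves a quadratic form close to $|\zeta|^2$, and its eigenvalues $\sigma,\bar\sigma$ satisfy $\sigma^j\ne1$ for $1\le j\le4$.

We use the Birkhoff normal form \cite[\S23]{SM}. Under this nonresonance condition, a polynomial change of variables, depending continuously on the 3-jet, brings the 3-jet of an area-preserving map at an elliptic fixed point to the form $\zeta\mapsto\sigma\zeta(1+i\tau|\zeta|^2)$ with $\tau$ real.

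Let $f$ be $C^5$-close to $f_*+\kappa\chi$. Pull back $|\zeta|^2$ by this change of variables and truncate at degree four. This gives a polynomial $Q$, close to the invariant quadratic form, such that $Q\circ\Psi_f^4-Q$ has no terms of degree at most four. Since $\Psi_f$ is $C^4$-close to a linear map, $|Q\circ\Psi_f^4-Q|$ is bounded by an arbitrarily small multiple of $|\zeta|^5$. So a whole $C^5$-neighborhood of $f_*+\kappa\chi$ consists of good motions.
\end{proof}

\section{Conclusions}

We have shown that a deterministic periodic platform can accelerate all balls. A sawtooth with two corners has no bounded or oscillatory orbit at all. Among $C^1$ motions, linear escape of almost every orbit is a dense property, and it is generic once a short resonant arc is prescribed. Open sets of smooth motions accelerate the ball with probability as close to one as we wish.

Our full measure results use exactly parabolic arcs, together with either corners or $C^1$-small ripples. We do not know whether a $C^2$, smooth or analytic platform can accelerate almost every orbit. It would also be interesting to determine the proportion of orbits captured by the accelerator modes of the sinusoidal platform, and to find an analogue of Theorem \ref{dense} for the ball between two walls.

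\end{document}
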